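\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TG}{\mathcal{G}}
\newcommand{\RTP}{\textsc{Restless Temporal Path}}
\newcommand{\MCC}{\textsc{Multicolored Clique}}
\newcommand{\ownparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\proofpar}[1]{\smallskip\noindent\emph{#1}}

\title{A Short Proof of the W[1]-Hardness of Finding Temporal Paths\\ under Waiting Time Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in a temporal graph is \emph{$\Delta$-restless} if it respects time and never pauses for more than $\Delta$ steps. Casteigts, Himmel, Molter, and Zschoche proved that finding such a path is W[1]-hard when parameterized by the distance to disjoint paths of the underlying graph, for every $\Delta\ge1$ and even with one time stamp per edge.

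We give a short proof of this theorem. It uses one kind of gadget, which selects a vertex and checks its adjacencies in the same move. The path reads the adjacency matrix of a graph row by row, and it can skip a row only by passing through entries of the corresponding column. The skipped rows form a clique.
\end{abstract}

\section{Introduction}

An infection can travel along a chain of contacts only if each person passes it on while still infectious. If recovery brings immunity, then nobody occurs in the chain twice. In a temporal graph, whose edges are available at specified times, such a chain is a \emph{restless temporal path}: it visits no vertex twice, and it leaves each intermediate vertex at most $\Delta$ time steps after arriving there.

The interplay of these two requirements makes such paths hard to find. For an example, let $\Delta=1$ and give the edges $sa$, $ab$, $bc$, $ca$, $az$ the time stamps $1,1,2,3,3$. The route $(s,a,z)$ pauses too long at~$a$. The route $(s,a,b,c,a,z)$ avoids the pause but repeats~$a$. So there is no restless temporal path from $s$ to~$z$.

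\ownparagraph{Related work.}
Restless \emph{walks}, which may repeat vertices, can be found in polynomial time~\cite{BHNN}. Casteigts, Himmel, Molter, and Zschoche~\cite{CHMZ} introduced the path problem, \RTP. They showed that it is NP-complete and gave fixed-parameter algorithms for the path length, the feedback edge number, and the timed feedback vertex number. Further algorithms are due to Zschoche~\cite{Zsc} and to Cauvi and Viennot~\cite{CV}; see also the survey by Meeks~\cite{Meeks}.

The main hardness theorem of~\cite{CHMZ} says that the problem is W[1]-hard when parameterized by the distance to disjoint paths of the underlying graph. Its proof, the only one we know of, is a reduction from \MCC\ in two phases. The path first crosses a selection gadget for each color, where it leaves one segment unvisited. It then crosses a validation gadget for each pair of colors, where it picks an edge and passes through two of the unvisited segments.

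Bellitto et al.~\cite{BLOPS} use the same two phases for paths with forbidden transitions. Selecting a vertex by leaving a segment unused also occurs in hardness proofs for disjoint paths~\cite{EMPR,FMS}, and selecting along rows while verifying along columns appears in work of Slivkins~\cite{Sli}. For counting temporal paths without a waiting bound, Enright, Meeks, and Molter~\cite{EMM} prove $\oplus$W[1]-hardness for the feedback vertex number by a different route, through 2-track interval graphs.

\ownparagraph{Our contributions.}
We reprove the W[1]-hardness theorem of~\cite{CHMZ} in full (Theorem~\ref{thm:main}). The other results of that paper are neither used nor reproved. Our only external ingredient is the W[1]-hardness of \MCC.

We keep two ideas from~\cite{CHMZ}. One is selection by skipping a segment. The other, from their NP-hardness proof, is to join two static layers by a single edge at an intermediate time. The new step is to let the detour around a segment do the validation. This simplifies the proof in three ways.
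\begin{itemize}
\item There is no second phase. The validation gadgets disappear, together with the choice of edges and the time offsets for pairs of colors. The color classes and edge sets need not be padded to equal sizes.
\item Each gadget lies within one time step. Hence the waiting bound is used only once, in Lemma~\ref{lem:chain}, and the rest of the argument concerns static paths.
\item Only the last detour has to be forced, and it forces all the others.
\end{itemize}
As a by-product, hardness holds even for the distance to a \emph{single} path (Corollary~\ref{cor:params}).

\ownparagraph{Strict versus non-strict temporal paths.}
As in~\cite{CHMZ}, the theorem concerns non-strict paths, on which consecutive edges may have equal time stamps. Our gadgets rely on this convention.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$.

\ownparagraph{Static graphs.}
All graphs are simple and undirected, and paths do not repeat vertices. The neighborhood of a vertex~$v$ in a graph~$H$ is $N_H(v)$. The \emph{distance to disjoint paths} of a graph is the least number of vertices whose deletion leaves a graph in which every component is a path.

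\ownparagraph{Temporal graphs.}
A \emph{temporal graph} $\TG=(V,E_1,\dots,E_\ell)$ consists of a vertex set and a sequence of edge sets on it. The number $\ell$ is its \emph{lifetime}, an edge of~$E_t$ has \emph{time stamp}~$t$, and $(V,E_1\cup\dots\cup E_\ell)$ is the \emph{underlying graph}. A \emph{$\Delta$-restless temporal $(s,z)$-path} is a path from $s$ to $z$ with consecutive edges $e_1,\dots,e_p$, together with times $t_1,\dots,t_p$, such that $e_i\in E_{t_i}$ for all $i\in[p]$ and $t_i\le t_{i+1}\le t_i+\Delta$ for all $i<p$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\RTP\\[2pt]
\emph{Input:} A temporal graph $\TG$ of lifetime $\ell$, vertices $s\ne z$, and an integer $\Delta\le\ell$.\\
\emph{Question:} Does $\TG$ contain a $\Delta$-restless temporal $(s,z)$-path?
\end{minipage}}
\end{center}

\ownparagraph{Parameterized complexity.}
An instance of \MCC\ is a graph~$H$ with a partition of its vertices into independent sets $U_1,\dots,U_k$, called \emph{classes}. The question is whether $H$ has a clique of size~$k$. This problem is W[1]-hard when parameterized by~$k$~\cite{FHRV,Cyg}. To transfer hardness, it suffices to give a polynomial-time reduction whose new parameter is bounded by a computable function of~$k$.

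\ownparagraph{Basic observations.}
A restless path can be forced to cross a list of static graphs one after another.

\begin{lemma}\label{lem:chain}
Let $\Delta\ge1$, and let $L_1,\dots,L_n$ be static graphs, which may share vertices. Suppose that each $L_v$ has two distinct vertices $a_v,b_v$ that lie in none of the other graphs. Form a temporal graph by giving
\begin{itemize}
\item the edges of $L_v$ the time stamp $2v\Delta$, for $v\in[n]$, and
\item a new edge $\{b_v,a_{v+1}\}$, called a \emph{link}, the time stamp $(2v+1)\Delta$, for $v\in[n-1]$.
\end{itemize}
Then there is a $\Delta$-restless temporal $(a_1,b_n)$-path if and only if there are pairwise vertex-disjoint paths $Q_1,\dots,Q_n$ such that each $Q_v$ is an $(a_v,b_v)$-path in~$L_v$.
\end{lemma}

\begin{proof}
Joining such paths $Q_1,\dots,Q_n$ by the links gives a path on which consecutive time stamps increase by $0$ or~$\Delta$. This path is $\Delta$-restless.

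Conversely, take a $\Delta$-restless temporal $(a_1,b_n)$-path. Its first time stamp is $2\Delta$ and its last is $2n\Delta$. All time stamps are multiples of~$\Delta$, so the path cannot jump over any multiple in between. It therefore uses all links in order, and they cut it into vertex-disjoint pieces $Q_1,\dots,Q_n$, where $Q_v$ consists of at least one edge and lies in~$L_v$. The only end of $\{b_{v-1},a_v\}$ in $L_v$ is $a_v$, and the only end of $\{b_v,a_{v+1}\}$ in $L_v$ is $b_v$. Hence $Q_v$ runs from $a_v$ to~$b_v$.
\end{proof}

\section{Hardness for restless temporal paths}

We now choose the graphs $L_v$ so that the disjoint paths of Lemma~\ref{lem:chain} encode a clique.

\begin{theorem}[Casteigts, Himmel, Molter, and Zschoche~\cite{CHMZ}]\label{thm:main}
For every $\Delta\ge1$, \RTP\ is \textup{W[1]}-hard when parameterized by the distance to disjoint paths of the underlying graph, even on temporal graphs with exactly one time stamp per edge.
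\end{theorem}

\begin{proof}
Let $(H,U_1,\dots,U_k)$ be an instance of \MCC\ with $V(H)=[n]$. We may assume that $U_k=\{n\}$: adding a vertex adjacent to all others, as a new last class, preserves the answer and increases $k$ by one.

We use \emph{terminals} $a_v,b_v$ for $v\in[n]$, \emph{cells} $x_{u,v}$ for $u\in[n-1]$ and $v\in[n]$, and \emph{hubs} $h_{i,j}$ for $1\le j\le i\le k$. One may think of $x_{u,v}$ as the entry in row~$u$ and column~$v$ of the adjacency matrix of~$H$.

\proofpar{Gadget.}
For $v<n$, the \emph{row} $R_v$ is the path
\[
a_v,\ x_{v,1},\ x_{v,2},\ \dots,\ x_{v,n},\ b_v .
\]
For every $v\in[n]$, say $v\in U_i$, the \emph{detour graph} $D_v$ consists of
\begin{itemize}
\item the edges $\{a_v,h_{i,1}\}$ and $\{h_{i,i},b_v\}$, and
\item the edges $\{h_{i,j},x_{u,v}\}$ and $\{x_{u,v},h_{i,j+1}\}$, for each $j<i$ and each $u\in U_j\cap N_H(v)$.
\end{itemize}
Set $L_v=R_v\cup D_v$ for $v<n$ (see Figure~\ref{fig:gadget}), and set $L_n=D_n$. Let $\TG$ be the temporal graph that Lemma~\ref{lem:chain} forms from $L_1,\dots,L_n$, and put $s=a_1$ and $z=b_n$. Its lifetime is $2n\Delta$, and it can be built in polynomial time.

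\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.85,font=\small,
 v/.style={circle,draw,fill=white,inner sep=1.8pt},
 hub/.style={rectangle,draw,fill=black,inner sep=2.6pt}]
\node[v,label=above:{$b_{v-1}$}] (p) at (-1.6,0) {};
\node[v,label=above:{$a_v$}] (a) at (0,0) {};
\node[v,label=above:{$b_v$}] (b) at (12,0) {};
\node[v,label=above:{$a_{v+1}$}] (q) at (13.6,0) {};
\node[v,label=above:{$x_{v,1}$}] (r1) at (2,1) {};
\node[v,label=above:{$x_{v,2}$}] (r2) at (4,1) {};
\node (r3) at (7,1) {$\cdots$};
\node[v,label=above:{$x_{v,n}$}] (r4) at (10,1) {};
\node[hub,label=below:{$h_{3,1}$}] (h1) at (2,-1) {};
\node[hub,label=below:{$h_{3,2}$}] (h2) at (6,-1) {};
\node[hub,label=below:{$h_{3,3}$}] (h3) at (10,-1) {};
\node[v,label=above:{$x_{u,v}$}] (c1) at (4,-0.5) {};
\node[v,label=below:{$x_{u',v}$}] (c2) at (4,-1.5) {};
\node[v,label=above:{$x_{w,v}$}] (c3) at (8,-0.5) {};
\node[v,label=below:{$x_{w',v}$}] (c4) at (8,-1.5) {};
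\draw[thick,dashed] (p)--(a) (b)--(q);
\draw[thick] (a)--(r1)--(r2)--(r3)--(r4)--(b);
\draw[thick] (a)--(h1)--(c1)--(h2)--(c3)--(h3)--(b);
\draw[thick] (h1)--(c2)--(h2)--(c4)--(h3);
\end{tikzpicture}
\caption{The gadget $L_v$ of a vertex $v\in U_3$ with neighbors $u,u'$ in $U_1$ and $w,w'$ in $U_2$. The row $R_v$ is on top and the detour graph $D_v$ is below. The four lower cells also lie on the rows $R_u$, $R_{u'}$, $R_w$, and $R_{w'}$. Hubs are squares and links are dashed. All solid edges have time stamp $2v\Delta$.}
\label{fig:gadget}
\end{figure}

The graph $D_v$ is a chain in which consecutive hubs are joined by parallel paths of length two. Its $(a_v,b_v)$-paths, which we call the \emph{detours of $v$}, are therefore exactly the paths
\begin{equation}\label{eq:detour}
a_v,\ h_{i,1},\ x_{u_1,v},\ h_{i,2},\ \dots,\ x_{u_{i-1},v},\ h_{i,i},\ b_v
\qquad\text{with } u_j\in U_j\cap N_H(v)\text{ for all } j<i .
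\end{equation}
For $i=1$ this is the path $a_v,h_{1,1},b_v$. No cell of $D_v$ has first index~$v$, so $R_v$ and $D_v$ share only their terminals. Thus an $(a_v,b_v)$-path in $L_v$ is either the row $R_v$ or a detour of~$v$.

\proofpar{Parameter and time stamps.}
Every edge of a detour graph contains a hub. Deleting the $\binom{k+1}{2}$ hubs thus leaves the isolated vertex $z$ and one path, formed by the rows and the links. This bounds the parameter. Each edge of that path was created once. Each remaining edge joins a hub to $a_v$, $b_v$, or $x_{u,v}$, and this second end determines the one graph $D_v$ containing the edge. So every edge has exactly one time stamp.

\proofpar{Correctness.}
By Lemma~\ref{lem:chain}, it remains to show that $H$ has a clique of size~$k$ if and only if one can choose pairwise vertex-disjoint $(a_v,b_v)$-paths $Q_v$ in $L_v$, for $v\in[n]$.

\smallskip
$(\Rightarrow)$: Let $\{v_1,\dots,v_k\}$ be a clique with $v_i\in U_i$, so that $v_k=n$. Let $Q_{v_i}$ be the detour~\eqref{eq:detour} of $v_i$ with $u_j=v_j$ for all $j<i$, and let $Q_v=R_v$ for all other~$v$. The rows are pairwise disjoint. The chosen detours are pairwise disjoint, because they use hubs of different classes and cells of different columns. Finally, these detours meet only the rows of clique vertices, and those rows were not chosen.

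\smallskip
$(\Leftarrow)$: Given disjoint paths $Q_1,\dots,Q_n$, let $S$ be the set of those $v$ for which $Q_v$ is a detour. Then $n\in S$, since $L_n$ has no row. Moreover:
\begin{enumerate}
\item[(a)] \emph{$S$ has at most one vertex in each class $U_i$.} Indeed, every detour of a vertex of $U_i$ contains $h_{i,1}$.
\item[(b)] \emph{If $v\in S\cap U_i$ and $j<i$, then $v$ has a neighbor in $S\cap U_j$.} Indeed, by~\eqref{eq:detour}, $Q_v$ contains a cell $x_{u,v}$ with $u\in U_j\cap N_H(v)$. This cell lies on $R_u$, so $Q_u\neq R_u$ and $u\in S$.
\end{enumerate}
By (b) applied to $v=n$, the set $S$ meets every class. By (a), it meets every class exactly once. Now (b) says that any two vertices of $S$ are adjacent, so $S$ is a clique of size~$k$.
\end{proof}

The same construction gives hardness for several other parameters. The first of them is at least as large as the distance to disjoint paths, and the other three were already covered in~\cite{CHMZ}.

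\begin{corollary}\label{cor:params}
Theorem~\ref{thm:main} also holds for each of the following parameters of the underlying graph: the vertex deletion distance to a single path, the feedback vertex number, the pathwidth, and the treewidth.
\end{corollary}

\begin{proof}
Deleting the hubs and $z$ leaves a single path, so all four parameters are $O(k^2)$.
\end{proof}

\section{Conclusion}

The W[1]-hardness of \RTP\ on graphs close to a path follows from one choice, repeated for every vertex: traverse its row, or take a detour through its column. The waiting bound serves only to make these choices happen one after another. Disjointness does the rest, since the hubs permit one detour per class and each detour needs the skipped row of a neighbor in every earlier class.

\end{document}
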